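# A short computation of the $RO(C_p)$-graded cohomology of $B_{C_p}O(2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulman computed the $RO(C_p)$-graded Bredon cohomology of $B_{C_p}O(2)$, with Burnside coefficients over $\mathbb F_q$, as a subalgebra of the cohomology of $B_{C_p}SO(2)$. We give a short proof that uses no spectral sequence and no earlier equivariant computation. It works over any commutative ring in which $2p$ is invertible. It also shows that the normalization of the generators must be corrected: with the printed normalization, the subalgebra is too large.

## 1. Introduction

Let $G=C_p$, where $p=2m+1$ is an odd prime, and let $k$ be a commutative ring. Write $H_G^\star(X)$ for unreduced $RO(G)$-graded cohomology with coefficients in the Burnside Green functor over $k$, and put $R=H_G^\star(\mathrm{pt})$. Write $H^*(X)$ for singular cohomology with coefficients in $k$. For $\alpha\in RO(G)$, let $|\alpha|$ be its dimension and $|\alpha^G|$ the dimension of its fixed part.

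Fix a faithful complex character $\phi$ of $G$. Let $\lambda_i$ and $\omega_j$ be the real representations underlying $\phi^i$ and $\phi\oplus\dots\oplus\phi^j$. Then $RO(G)$ is free on $1,\lambda_1,\dots,\lambda_m$, and
$$(|\omega_j|,|\omega_j^G|)=(2j,0)\quad(0\le j<p),\qquad (|\omega_p|,|\omega_p^G|)=(2p,2).$$

Let $U=\mathbb C\otimes_{\mathbb R}\mathbb R[G]^{\oplus\infty}$. Its complex projective space $P$ is a model for $B_GSO(2)$. Complex conjugation defines a $G$-equivariant involution $c$ of $P$. Let $z\in H^2(P)$ be the first Chern class of the tautological line bundle.

**Theorem 1.** *Suppose that $2p$ is invertible in $k$.*

*(a) The map $B_GSO(2)\to B_GO(2)$ induces an isomorphism of $R$-algebras*
$$H_G^\star(B_GO(2))\cong H_G^\star(P)^{c}.$$

*(b) There are classes $D_j\in H_G^{\omega_j}(P)$ for $0\le j<p$, with $D_0=1$, and $C\in H_G^{\omega_p}(P)$, with the following properties. Their underlying classes are $z^j$ and $z^p$. The monomials $D_jC^n$ $(n\geq0)$ form an $R$-basis of $H_G^\star(P)$. They obey the sign rule*
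$$c^*D_j=(-1)^jD_j,\qquad c^*C=-C.$$

*(c) For any such classes, (a) identifies $H_G^\star(B_GO(2))$ with the $R$-subalgebra generated by*
$$D_2,\ D_4,\ \dots,\ D_{p-1},\qquad D_1C,\ D_3C,\ \dots,\ D_{p-2}C,\qquad C^2. \tag{$*$}$$
*It is free over $R$ on the $D_jC^n$ with $j+n$ even.*

For $k=\mathbb F_q$, with $q\ne p$ an odd prime, this is the main computation of Shulman's thesis [Sh, Theorem 5.1], subject to one correction.

**The correction.** The thesis ascribes two properties to the $D_j$. One is the sign rule [Sh, Proposition 5.5(3)], which its proof uses. The other is a triangular normalization on the components of $P^G$ [Sh, Proposition 3.18(3)]. These are incompatible. Read with the triangular normalization, the printed theorem is false for every $p$ and $q$, as Proposition 4 shows. The classes constructed below obey the sign rule and have every other property listed for the generators in [Sh, §3.3].

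**Previous work.** The only earlier proof I know is Shulman's ([Sh]; see also [Sh2]). It uses:

- the Stong–Lewis computation of $R$;
- Lewis's freeness theorem and his generators for $H_G^\star(P)$ [Le];
- Lewis's injectivity theorem, whose proof the thesis repairs;
- the equivariant Serre spectral sequence of Moerdijk–Svensson [MS] and Kronholm [Kr];
- an equivariant Eilenberg spectral sequence, built in the thesis to compute the $E_2$-term of the Serre spectral sequence.

Splitting a cohomology theory by idempotents of the Burnside ring is a classical idea. See Greenlees–May [GM, Appendix A] for the rational case and Liu [Li] for other localizations. Georgakopoulos [Ge1, Ge2] used the rational splitting, together with Weyl group invariants, to compute characteristic classes for $C_2$ and $C_{2^n}$. I use the same idea, and prove the case of the splitting that is needed.

**What is new.** The proof in §2 replaces all five inputs above by one idempotent, one double cover, and the decomposition of functions on $\mathbb Z/p$ into even and odd parts. The corrected generators, the counterexample in §3 and the extension to all $\mathbb Z[1/2p]$-algebras also appear to be new.

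An appendix gives short proofs of the thesis's two other principal results, the injectivity theorem and the Eilenberg spectral sequence. Neither is used for Theorem 1.

## 2. Proof of Theorem 1

We use only the formal properties of Bredon cohomology [Ma].

- $H_G^\star$ is a multiplicative $RO(G)$-graded cohomology theory. For odd $p$ it is graded commutative with sign $(-1)^{|\alpha||\beta|}$.
- In integer degrees, on spaces with trivial action, it is ordinary cohomology with coefficients in the Burnside ring $R^0=k[\tau]/(\tau^2-p\tau)$. Here $\tau$ is the class of the free orbit.
- Orienting the $\lambda_i$ identifies $H_G^\alpha(G\times X)$ with $H^{|\alpha|}(X)$. The projection $G\times X\to X$ therefore gives a multiplicative restriction $\operatorname{res}\colon H_G^\alpha(X)\to H^{|\alpha|}(X)^G$ and a transfer $\operatorname{tr}\colon H^{|\alpha|}(X)\to H_G^\alpha(X)$.

These maps satisfy the Green functor identities
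$$\operatorname{res}\tau=p,\qquad \operatorname{tr}\operatorname{res}x=\tau x,\qquad \tau\operatorname{tr}y=p\operatorname{tr}y,\qquad \operatorname{res}\operatorname{tr}y=\sum_{g\in G}g^*y. \tag{1}$$
No signs occur in the last sum because $G$ preserves the orientations of the $\lambda_i$.

### Step 1. An equivariant class is a pair of ordinary classes

**Lemma 2.** *For $G$-spaces $X$ there are natural isomorphisms, compatible with products and units,*
$$(\operatorname{res},\Phi)\colon H_G^\alpha(X)\xrightarrow{\ \cong\ }H^{|\alpha|}(X)^G\times H^{|\alpha^G|}(X^G).$$

*Proof.* By CW approximation we may assume that $X$ is a $G$-CW complex. The complementary idempotents $e=\tau/p$ and $f=1-e$ split $H_G^\star$ as a product $eH_G^\star\times fH_G^\star$ of multiplicative cohomology theories.

By (1), $\operatorname{res}$ kills the second factor. It maps $eH_G^\alpha(X)$ isomorphically onto $H^{|\alpha|}(X)^G$, with inverse $\operatorname{tr}/p$.

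Since $\operatorname{res}f=0$, the theory $fH_G^\star$ vanishes on the free orbit. The complex $X$ is obtained from $X^G$ by attaching free cells, so restriction is an isomorphism
$$fH_G^\alpha(X)\cong fH_G^\alpha(X^G). \tag{2}$$

The inclusion of fixed points $S^0\subset S^{\lambda_i}$ induces a map
$$R^\alpha\cong\widetilde H_G^{\alpha+\lambda_i}(S^{\lambda_i})\longrightarrow\widetilde H_G^{\alpha+\lambda_i}(S^0)=R^{\alpha+\lambda_i}.$$
This map is multiplication by the Euler class $a_i\in R^{\lambda_i}$. By (2) it is bijective on $fR$, so $fa_i$ is a unit of $fR$.

Write $\alpha=n+\sum n_i\lambda_i$, so that $n=|\alpha^G|$. Division by $\prod(fa_i)^{n_i}$ gives
$$fH_G^\alpha(X^G)\cong fH_G^n(X^G)=H^n(X^G;fR^0)=H^n(X^G),$$
because $fR^0=kf\cong k$. Define $\Phi$ to be multiplication by $f$, followed by (2), followed by this isomorphism. Each step is natural and multiplicative. ∎

From now on we write a class of a given degree as the pair $(\operatorname{res}x,\Phi x)$.

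### Step 2. A double cover: proof of (a)

For a compact Lie group $\Gamma$, recall that $B_G\Gamma=E/\Gamma$. Here $E$ is a $\Gamma$-free $(G\times\Gamma)$-space such that $E^\Lambda$ is contractible whenever $\Lambda\cap\Gamma=1$.

Let $O(2)$ act on $U$ through its standard action on $\mathbb C=\mathbb R^2$, and on $S^\infty$ by multiplication by the determinant. Let $G$ act trivially on $S^\infty$, and put
$$E=S(U)\times S^\infty .$$
The group $O(2)$ acts freely: nontrivial rotations move the first coordinate, and reflections move the second.

A subgroup $\Lambda$ with $\Lambda\cap O(2)=1$ is either trivial or the graph of a homomorphism $G\to O(2)$. Such a homomorphism lands in $SO(2)$, because $p$ is odd. Thus $E^\Lambda=S(U')\times S^\infty$, where $U'$ is either $U$ or the eigenspace in $U$ of a character of $G$. As $U'$ is infinite-dimensional, $E^\Lambda$ is contractible.

So $E$ is universal for both $SO(2)$ and $O(2)$, and $B_GSO(2)\to B_GO(2)$ is the double cover
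$$P\times S^\infty\longrightarrow B:=(P\times S^\infty)/\big((x,s)\sim(cx,-s)\big).$$
Since $G$ fixes the second coordinate, a point $[x,s]$ is fixed exactly when $x\in P^G$. Hence $P^G\times S^\infty\to B^G$ is also a double cover.

When $2$ is invertible, the classical transfer identifies the cohomology of the base of a double cover with the invariants of the deck transformation [Ha, §3.G]. As $S^\infty$ is contractible, we obtain
$$H^*(B)\cong H^*(P)^c,\qquad H^*(B^G)\cong H^*(P^G)^c .$$
The actions of $G$ and $c$ commute, so Lemma 2 gives (a).

### Step 3. Even and odd functions: proof of (b) and (c)

We have $H^*(P)=k[z]$. The group $G$ fixes $z$, since the tautological bundle is equivariant, and $c^*z=-z$.

The fixed set is $P^G=\coprod_{N\in\mathbb Z/p}P_N$, where $P_N\cong\mathbb CP^\infty$ is the projective space of the $\phi^N$-eigenspace of $U$. Hence
$$H^*(P^G)=F[z],\qquad F=\{\text{functions }\mathbb Z/p\to k\}.$$
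Conjugation carries $P_N$ to $P_{-N}$, so $(c^*h)(N)=h(-N)$ for $h\in F$.

Let $\delta_N$ be the indicator function of $N$. Since $2$ is invertible, the functions
$$h_0=1,\qquad h_{2r-1}=\delta_r-\delta_{-r},\qquad h_{2r}=\delta_r+\delta_{-r}\qquad(1\le r\le m)$$
form a basis of $F$. They satisfy $c^*h_j=(-1)^jh_j$. Using Lemma 2, define
$$D_j=(z^j,h_j)\in H_G^{\omega_j}(P),\qquad C=(z^p,z)\in H_G^{\omega_p}(P). \tag{3}$$
These have the required underlying classes. They obey the sign rule because it holds in each coordinate.

Now
$$D_jC^n=(z^{j+pn},\,h_jz^n).$$
The first coordinates run through a $k$-basis of $k[z]$, and the second coordinates run through a $k$-basis of $F[z]$.

By Lemma 2, $R^\gamma=H^{|\gamma|}(\mathrm{pt})\times H^{|\gamma^G|}(\mathrm{pt})$, and $R$ acts coordinatewise. Consider an $R$-linear combination of the monomials, of degree $\alpha$. The coefficient of a monomial of degree $\beta$ consists of one scalar if $|\beta|=|\alpha|$ and, independently, one scalar if $|\beta^G|=|\alpha^G|$. Scalars of the first kind expand the first coordinate in the first basis. Scalars of the second kind expand the second coordinate in the second basis. Every class therefore has exactly one expansion, which proves (b).

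For any classes as in (b), we have $c^*(D_jC^n)=(-1)^{j+n}D_jC^n$. So the invariants are free over $R$ on the monomials with $j+n$ even. Each such monomial is a power of $C^2$ times either $D_j$ with $j$ even or $D_jC$ with $j$ odd. Conversely, all the classes in $(*)$ are invariant. This proves (c). ∎

**Remark.** At the orbit $G/1$, the same map is the inclusion $k[z^2]\subset k[z]$, and $z^2=\operatorname{res}D_2$. Thus Theorem 1 also holds for the Green functor valued theory.

## 3. Comparison with the printed generators

By (1), the image of the transfer is $eH_G^\star$. So the map that [Sh] calls $\hat i^*$, restriction to fixed points modulo transfers, is $\Phi$ times a product of Euler classes. In our notation, [Sh, Proposition 3.18] prescribes the same class $C$ as (3), together with classes
$$D_j'=(z^j,d_j),\qquad d_j(N)=0\ \text{ for }0\le N<j,\qquad d_j(j)=1. \tag{4}$$
It also prescribes the values $d_j(N)$ for $j<N<p$, which will not matter.

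The change from $d_j$ to $h_j$ is the only one we have made. The degrees, the underlying classes and the basis property are the same.

The form of the products stated in [Sh, Theorem 3.19] is also preserved. For $1\le j\le l<p$, the function $h_jh_l$ equals $h_{j+1}$ if $j=l$ is odd, and otherwise equals $h_j$ or $0$. So $D_jD_l$ is an $R$-multiple of $D_j$ or $D_{j+1}$, plus an $R$-multiple of $D_{j+l}$ (of $D_{j+l-p}C$ if $j+l\ge p$).

A change is unavoidable.

**Proposition 4.** *Let $k$ be a field in which $2p\neq0$. Let $S$ be the $R$-subalgebra generated by the list $(*)$, with classes $D'_j$ satisfying (4) in place of the $D_j$. Then $S$ is not isomorphic to $H_G^\star(B_GO(2))$, even as a graded vector space.*

*Proof.* Take $\alpha=4-3\lambda_1$, so that $|\alpha|=-2$ and $|\alpha^G|=4$. Then $H_G^\alpha(P)=Fz^2$. By Theorem 1(a), $H_G^\alpha(B_GO(2))$ consists of the $hz^2$ with $h$ even, and has dimension $m+1$.

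The algebra $S$ contains the $m+2$ classes
$$C^2,\quad (D_1'C)^2,\quad D_2'C^2,\quad D_4'C^2,\quad\dots,\quad D_{p-1}'C^2 .$$
Each has a degree $\beta$ with $|\beta^G|=4$. Multiplying by $(0,1)\in R^{\alpha-\beta}$ shows that $S^\alpha$ contains $hz^2$ for
$$h=1,\ d_1^2,\ d_2,\ d_4,\ \dots,\ d_{p-1}.$$
By (4), the first nonzero values of these functions occur at the distinct points $0,1,2,4,\dots,p-1$. They are therefore linearly independent, and $\dim S^\alpha\ge m+2$. ∎

Rescaling the chosen generators of the groups $H^2(P_N)$ multiplies all these functions by one invertible function, so it does not affect the conclusion.

The slip in [Sh] is in the last step of the proof of Proposition 5.5. There the action of $c$ on $D_j'$ is inferred from its action on $\operatorname{res}D'_j=z^j$. But $\operatorname{res}$ does not see the second coordinate, where $c$ permutes the components of $P^G$. The description as a ring of invariants, which the thesis also obtains, is unaffected.

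## Appendix. The two auxiliary theorems of the thesis

### A. The injectivity theorem

Here $G=C_p$ for any prime $p$, including $2$, and $k$ is any commutative ring. Let $i\colon X^G\to X$ be the inclusion.

**Theorem 5** (Lewis; Shulman [Sh, Theorem 3.10]).

*(a) Let $X$ be a $G$-CW complex and $x\in H_G^\alpha(X)$. If $\operatorname{res}x=0$ and $i^*x$ is a transfer, then $p^2x=0$. Hence $(\operatorname{res},\hat i^*)$ becomes injective after inverting $p$.*

*(b) Suppose that $k$ has no $p$-torsion. Let $X$ be built by successively attaching cells $G\times D^l$ with $l$ even, and representation discs $D(V)$ with $|V|$ and $|V^G|$ even. Assume that for each $N$ only finitely many cells have $l\le N$ or $|V^G|\le N$. If $|\alpha|$ and $|\alpha^G|$ are even, then $(\operatorname{res},i^*)$ is injective on $H_G^\alpha(X)$.*

The thesis also imposes a condition on the order of the cells, which is not needed. It states the result for Mackey functors. At the orbit $G/1$ the first component of the map is a diagonal, so only the orbit $G/G$ needs proof.

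*Proof.* The pair $(X,X^G)$ is built, up to homotopy, from free cells. On the free orbit, the integer-graded theory $H_G^{\alpha+*}$ is concentrated in one degree. There it is $k_\alpha$, that is, $k$ with $G$ acting by the orientation character of $\alpha$. The usual cellular argument gives
$$H_G^\alpha(X,X^G)=H^{|\alpha|}\operatorname{Hom}_G\big(C_*(X,X^G),k_\alpha\big). \tag{5}$$
Under this identification $\tau$ acts as $p$, and $\operatorname{res}$ forgets that a cochain is equivariant.

(a) The first three identities in (1) hold for every $p$. They give $\tau x=0$ and, since $i^*x$ is a transfer, $i^*(px)=\tau\,i^*x=0$. So $px$ comes from the group (5), where $\tau$ acts as $p$. Hence $p^2x=\tau px=0$.

(b) Put $n=|\alpha|$ and $T^*(X)=H^*(X/G,X^G)$. The action on $k_\alpha$ is now trivial, so (5) equals $T^n(X)$. Every element of $\ker i^*$ comes from this group. It therefore suffices to show that the pullback $T^n(X)\to H^n(X)$ is injective.

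First consider the quotient $Q$ of a single cell by its boundary, and the map $T^n(Q)\to\widetilde H^n(Q)$.

- If $Q=G_+\wedge S^l$, the only nonzero case is the diagonal $k\to k^p$.
- If $Q=S^V$ with trivial action, the source is zero.
- Otherwise $Q=S^V$ with $V=V^G\oplus W$ and $W\neq0$. Then $Q/Q^G\simeq\Sigma^{|V^G|+1}S(W)_+$, so $T^n(Q)=H^{n-|V^G|-1}(S(W)/G)$. This is an odd-degree cohomology group of an odd-dimensional lens space. Since $k$ has no $p$-torsion, it vanishes except in the top degree, where $n=|V|$. There the map is $p\colon k\to k$.

In every case the map is injective.

Let $X_r$ be the union of the first $r$ cells, and let $Q=X_r/X_{r-1}$. There is a commutative diagram
$$\begin{array}{ccccccc}
&&T^n(Q)&\to&T^n(X_r)&\to&T^n(X_{r-1})\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\widetilde H^n(Q)&\to&H^n(X_r)&\to&H^n(X_{r-1}).
\end{array}$$
The rows are exact; the zero appears because $X_{r-1}$ has no odd cohomology. By induction and a diagram chase, the middle vertical map is injective.

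For large $r$, every later cell has $T^t(Q)=0$ for all $t\le n$. Thus $T^n(X)\to T^n(X_r)$ is injective, and the result follows for $X$. ∎

### B. The equivariant Eilenberg spectral sequence

Let $G$ be a finite group, $X$ a $G$-space, and $\Pi$ its fundamental category. The objects of $\Pi$ are pairs $(K,x)$ with $x\in X^K$. A morphism $(K,x)\to(L,y)$ is a coset $gL\in(G/L)^K$ together with a class of paths in $X^K$ from $x$ to $gy$.

Let $\widetilde X(K,x)$ be the universal cover of $X^K$ based at $x$. Its normalized singular chains form a complex $\widetilde C_*$ of contravariant functors from $\Pi$ to $k$-modules. Let $\mathcal H_*$ denote its homology.

For a covariant functor $\mathcal M$ and a contravariant functor $\mathcal N$, the thesis defines $H^G_*(X;\mathcal M)$ and $H_G^*(X;\mathcal N)$ by the complexes $\widetilde C_*\otimes_\Pi\mathcal M$ and $\operatorname{Hom}_\Pi(\widetilde C_*,\mathcal N)$.

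**Theorem 6** ([Sh, Theorem 4.15]). *There are spectral sequences*
$$\operatorname{Tor}_s^\Pi(\mathcal H_t,\mathcal M)\Rightarrow H^G_{s+t}(X;\mathcal M),\qquad \operatorname{Ext}^s_\Pi(\mathcal H_t,\mathcal N)\Rightarrow H_G^{s+t}(X;\mathcal N).$$

*Proof.* The substance is that $\widetilde C_n$ is projective. This follows from the orbit–stabilizer theorem, as it does for cellular chains (compare [Lü]).

By unique lifting, a nondegenerate $n$-simplex of $\widetilde X(K,x)$ is a nondegenerate $n$-simplex of $X^K$ together with a class of paths from $x$ to its initial vertex.

Choose representatives $\sigma_\nu$ for the $G$-orbits of nondegenerate $n$-simplices of $X$. Let $L_\nu$ be the stabilizer of $\sigma_\nu$ and $y_\nu$ its initial vertex. Each nondegenerate $n$-simplex of $X^K$ is $g\sigma_\nu$ for a unique $\nu$ and a unique $gL_\nu\in(G/L_\nu)^K$. This coset and the path class are exactly a morphism $(K,x)\to(L_\nu,y_\nu)$. The correspondence is natural in $(K,x)$, so
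$$\widetilde C_n\cong\bigoplus_\nu k\,\Pi\big(-,(L_\nu,y_\nu)\big).$$
By the Yoneda lemma, $\widetilde C_n\otimes_\Pi-$ and $\operatorname{Hom}_\Pi(\widetilde C_n,-)$ are exact.

The rest is the standard argument, as in [Sh]. Take a projective resolution $\mathcal P_*\to\mathcal M$ and an injective resolution $\mathcal N\to\mathcal I^*$. Form the first-quadrant double complexes $\widetilde C_*\otimes_\Pi\mathcal P_*$ and $\operatorname{Hom}_\Pi(\widetilde C_*,\mathcal I^*)$. Taking homology first along the resolution identifies the abutments. Taking it first along $\widetilde C_*$ gives the stated second pages. ∎
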